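\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title{The Growth of Treewidth with Diameter\\ in Minor-Closed Graph Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eppstein showed that treewidth is bounded by a function of diameter in a minor-closed family exactly when the family excludes an apex graph. We determine how fast this function can grow. If the excluded graph has $t$ vertices, then graphs of radius $r$ have treewidth $O(tr+t^{2304})$. The term $tr$ is best possible, and replaces $t^4r$ in the best earlier bound. For graphs with no $K_{3,a}$ minor we prove the bound $(2a-1)r$, with no additive term. This is optimal up to a constant factor for all $a\ge3$ and all $r$, and answers a question of Eppstein. The same argument shows that these graphs have layered treewidth at most $2a-1$.
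\end{abstract}

\section{Introduction}

Baker's approximation schemes \cite{Bak} rest on the fact that a planar graph of radius $r$ has treewidth $O(r)$. Eppstein \cite{Epp} identified the minor-closed families in which a bound of this kind holds. We state results in terms of radius, which is within a factor of two of diameter.

\begin{defn}
A {\em tree decomposition} of $G$ is a family of vertex sets, called {\em bags}, indexed by the nodes of a tree. Each edge must lie in a bag, and the bags containing each vertex must form a nonempty subtree. The {\em treewidth} $\tw(G)$ is the least possible size of a largest bag, minus one.
\end{defn}

\begin{defn}
A graph $A$ is an {\em apex graph} if $A-z$ is planar for some vertex $z$. Its {\em face cover number} is the least $\tau\ge1$ such that, for some such $z$ and some plane drawing of $A-z$, every neighbor of $z$ is incident with one of $\tau$ faces. We write $w(A,r)$ for the supremum of the treewidths of $A$-minor-free graphs of radius at most $r$.
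\end{defn}

Throughout, $t$ is the number of vertices of $A$, so $\tau\le t$. Eppstein's theorem says that $w(A,r)$ is finite for all $r$ if and only if $A$ is an apex graph. His bound is more than exponential in $r$, although for graphs of genus $g\ge1$ he obtained $O(gr)$. He asked for better bounds in general, and singled out the case $A=K_{3,a}$, which includes the graphs on any fixed surface.

Demaine and Hajiaghayi \cite{DH04} proved that $w(A,r)$ is linear in $r$. Dujmovi\'c, Morin, and Wood \cite{DMW} strengthened this to a bound on {\em layered treewidth}: there is a tree decomposition whose bags have boundedly many vertices in each layer of a layering. Neither proof gives a usable dependence on $A$. Hendrey and Wood \cite{HW} gave the first bound polynomial in both $r$ and $t$. They showed that the grid minors of these graphs have side $O(rt^2)$, and side $O(r\sqrt a)$ when $A=K_{3,a}$. Gorsky, Stamoulis, Thilikos, and Wiederrecht \cite{GSTW} deduced that $w(A,r)=O(t^4r+t^{2304})$. The genus-sensitive form of their theorem, combined with \cite{HW}, yields $O(t^3r+t^{2304})$ in general and $O(a^{3/2}r+a^{2304})$ for $K_{3,a}$.

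These bounds leave the true coefficient of $r$ open. Our main result (Theorem~\ref{main}) is that
$$w(A,r)\le 280\,\tau r+O(t^{2304}).$$
The first term is optimal up to a constant factor in the worst case over $t$-vertex apex graphs. It is also optimal for each individual nonplanar $A$ for which $A-z$ is 3-connected and planar. For $K_{3,a}$ we remove the additive term and obtain $w(K_{3,a},r)=\Theta(ar)$ for all $a\ge3$ and $r\ge1$ (Theorems~\ref{k3a} and~\ref{lower}). For general $A$ some additive term is necessary, but we do not determine its order. To improve the known bounds for small $r$ as well, we reduce the grid bound from $O(rt^2)$ to $O(rt)$ (Theorem~\ref{grid}).

The proofs peel the graph one layer at a time. An elementary lemma bounds the cost of a layer, and by itself settles the case of $K_{3,a}$. For general $A$ we use the polynomial graph minor structure theorem \cite{GSW} to pass to a graph on a surface. There we show that, at a small cost, all the places reached from the center can be confined to $O(\tau)$ faces.

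We write $N(D)$ for the set of vertices outside $D$ with a neighbor in $D$. The empty graph has treewidth $-1$. Faces of a graph drawn in a surface need not be discs. See \cite{MT} for background on surfaces.

\section{Peeling}

\begin{defn}
A vertex set $Y$ is {\em two-sided} in $G$ if $G-Y$ has two disjoint connected vertex sets, each containing a neighbor of every vertex of $Y$. A set $S$ can be {\em restored at cost $c$} if, for every tree decomposition of $G-S$, there is a tree decomposition of $G$ in which each bag consists of a subset of an old bag and at most $c$ vertices of $S$.
\end{defn}

We need a standard property of minimal chordal supergraphs (see \cite{BT}).

\begin{lemma}\label{chordal}
Let $M$ be a minimal chordal supergraph of a connected graph $C$, let $B$ be a maximal clique of $M$, and let $P$ be a component of $C-B$. Then $C-P$ is connected, and $M$ has a maximal clique $B'$ that meets $P$ and satisfies $N_C(P)\subseteq B'\subseteq P\cup N_C(P)$.
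\end{lemma}

\begin{proof}
Let $X$ be a clique of $M$. Keep only the edges of $M$ that lie within $X$, or within $P'\cup N_C(P')$ for a component $P'$ of $C-X$. The result contains $C$ and is glued from chordal graphs along cliques, so by minimality it is $M$. Thus $M-X$ and $C-X$ have the same components, with the same neighborhoods.

In a chordal graph, a connected set whose neighborhood is a clique has a vertex adjacent to that whole neighborhood. Applying this to $P$ and extending to a maximal clique gives $B'$. It also shows that there is a vertex $b\in B\setminus N_C(P)$. Now take $X=N_C(P)$. Since $b$ is adjacent in $M$ to all of $X$, the component of $C-X$ containing $b$ has neighborhood $X$. Every other component attaches to $X$, so $C-P$ is connected.
\end{proof}

The next lemma extends the search argument showing that $K_{2,a}$-minor-free graphs have treewidth $O(a)$ \cite{BLTT,LS}. The new point is that the search can follow a given decomposition of $G-S$.

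\begin{lemma}\label{peel}
Let $q\ge1$. If every two-sided subset of $S$ has at most $q$ vertices, then $S$ can be restored at cost $2q+1$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected and $S\ne\emptyset$. Making the old bags into cliques gives a chordal graph. Within it choose a minimal chordal supergraph of each component of $G-S$, and let $M$ be their union. Every clique of $M$ lies in an old bag. Call a set {\em good} if it consists of a clique of $M$, possibly empty, and at most $2q+1$ vertices of $S$.

A {\em position} is a triple $(D,U,B)$, where $D$ and $U$ are disjoint connected sets, and $B$ is empty or a maximal clique of $M$ disjoint from $D$. Writing $Y=N(D)\cap S$, we require:
\begin{enumerate}
\item[(a)] $N(D)\subseteq B\cup Y$.
\item[(b)] If $B\neq\emptyset$, then $U$ meets the component $C$ of $G-S$ that contains $B$.
\item[(c)] At most one vertex of $Y$ lies in $U$, and each of the others has a neighbor in $U$.
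\end{enumerate}
The set $Y\setminus U$ is two-sided, so $|Y|\le q+1$. We prove by induction on $|D|$ that $G[D\cup N(D)]$ has a tree decomposition into good bags, one of which contains $N(D)$. The lemma follows by choosing $u\in S$ and using the positions $(D,\{u\},\emptyset)$ for the components $D$ of $G-u$.

First we adjust the position. If $N(D)\subseteq S$, replace $B$ by $\emptyset$, and add a vertex of $Y$ to $U$ if it has none. Then $U$ has a neighbor in $D$. Otherwise, add adjacent vertices of $C\setminus D$ to $U$ for as long as possible. If now $C\not\subseteq U$, then $U$ has a neighbor in $C\cap D$. If $C\subseteq U$, then $U$ contains a vertex of $N(D)\setminus S$, and so has a neighbor in $S\cap D$.

Thus one of the following three cases applies. In each we choose $R\subseteq D$ such that $N(D)\cup R$ is good. We use this set as a bag, and attach to it a decomposition for each component $D'$ of $D-R$.

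\medskip\noindent{\em Case 1: $U$ has a neighbor $v\in D\cap S$.} Take $R=\{v\}$ and use the positions $(D',U,B)$.

\medskip\noindent{\em Case 2: $B=\emptyset$ and $U$ has a neighbor $v\in D\setminus S$.} The component of $G-S$ containing $v$ lies in $D$. Take $R$ to be a maximal clique of $M$ containing $v$, and use the positions $(D',U\cup\{v\},R)$.

\medskip\noindent{\em Case 3: $B\ne\emptyset$ and $U$ has a neighbor in $D\cap C$.} Let $P$ be the component of $C-B$ containing this neighbor. By (a), $P\subseteq D$. By Lemma~\ref{chordal}, $C-P$ lies in a single component $W$ of $G-P-(N(P)\cap S)$. Put $Z=N(W)\cap S$. Then $N(W)\subseteq P\cup Z$ and $Z\subseteq N(P)$, so $Z$ is two-sided and $|Z|\le q$. Take $R=Z\cap D$.

If $D'$ is disjoint from $P$, use the position $(D',U\cup P,B)$.

Otherwise $D'\supseteq P$. Since $D'$ avoids $Z$, any vertex of $W$ adjacent to a vertex of $D'\setminus W$ is adjacent to $P$, and hence lies in $N_C(P)\subseteq B$. As $D'$ is connected and avoids $B$, it follows that $D'\cap W=\emptyset$ and $N(D')\cap W\subseteq N_C(P)$. In particular $N(D')\cap S$ avoids $W$. Also $B\subseteq W$, so $N(D')\setminus S\subseteq N_C(P)$.

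Let $B'$ be the clique given by Lemma~\ref{chordal}. The set $N(D')\cup B'$ is good, because its vertices in $S$ lie in $Y\cup R$. Use it as a bag for $D'$. Below it, use the position $(D'',U\cup W,B')$ for each component $D''$ of $D'-B'$. Here $U\cup W$ is connected because $U$ meets $C-P$, and (c) holds because every vertex of $R$ has a neighbor in $W$. Finally $|D''|<|D|$, because $B'$ meets $P$.
\end{proof}

\begin{lemma}\label{faces}
Let $J$ be drawn in a surface of Euler genus $g$, and let each vertex of $S$ be incident with one of $h\ge1$ given faces. Then $S$ can be restored at cost $4g+8h$.
\end{lemma}

\begin{proof}
Using $h-1$ handles, we can add a vertex adjacent to all of $S$. A two-sided subset of $S$ of size $q$ then gives a $K_{3,q}$ minor in a surface of Euler genus $g+2h-2$. Euler's formula implies $q\le 2g+4h-2$, and Lemma~\ref{peel} applies.
\end{proof}

\section{Nests}

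\begin{defn}
Let $J$ be drawn in a surface. A {\em nest of order $k$} consists of a tree $K$ of $J$, called its {\em core}, and disjoint cycles $C_1,\dots,C_{4k}$ bounding closed discs $\Delta_1\subset\dots\subset\Delta_{4k}$, with $K$ in the interior of $\Delta_1$. Two nests are {\em disjoint} if their largest discs are disjoint.
\end{defn}

A path from the core to the outside may cross the cycles back and forth. We first find a place where a family of such paths can be cut cleanly.

\begin{lemma}\label{pegs}
Suppose that a nest of order $k$ has $k$ disjoint paths from $K$ to $C_{4k}$. Then we can choose such paths $P_1,\dots,P_k$, vertices $p_i\in P_i$, and two sets of $k$ cycles of the nest, called {\em inner} and {\em outer}, with the following property. Inner cycles meet each $P_i$ only before $p_i$, and outer cycles meet it only after $p_i$.
\end{lemma}

\begin{proof}
Choose the paths, each meeting $K$ and $C_{4k}$ only at its ends, so that their union $Q$ with the $4k$ cycles has as few edges as possible. Let $u$ be the last vertex of $P_1$ on $C_{2k}$, and let $p_1$ be the next vertex. The edge $up_1$ is on none of the cycles. The part of $P_1$ up to $u$ meets the first $2k$ cycles, and the part from $p_1$ meets the last $2k$.

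By minimality and Menger's theorem, some set $Y$ of $k-1$ vertices separates $V(K)$ from $C_{4k}$ in $Q-up_1$. It consists of one vertex $p_i$ on each $P_i$ with $i\ge2$. As inner cycles take $k$ of the first $2k$ cycles that avoid all the $p_i$, and as outer cycles take $k$ such cycles from the last $2k$. In $Q-up_1-Y$, pieces of $P_1$ join the inner cycles to $K$ and the outer cycles to $C_{4k}$. A violation of the stated property would therefore join $K$ to $C_{4k}$.
\end{proof}

We call the $p_i$ {\em pegs}, and the part of $P_i$ from $K$ to $p_i$ a {\em spoke}. The {\em inner part} of the nest is the union of the core, the spokes, and the inner cycles. It is connected and avoids the outer cycles, so it lies inside each of them. Each peg is a leaf of the inner part, and the rest of $P_i$ shows that it lies on the outer face. Hence the inner part is drawn in a closed disc whose boundary meets it exactly in the pegs. This gives the pegs a cyclic order.

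Disjoint subsets of a cyclically ordered set are {\em noncrossing} if no two of them alternate.

\begin{lemma}[Robertson and Seymour \cite{GM6}]\label{disc}
Let a graph be drawn in a closed disc, and let $X_1,\dots,X_n$ be disjoint noncrossing sets of vertices on the boundary. Consider the curves in the disc that join two boundary points and meet the graph only in vertices. Suppose that each such curve contains at least as many vertices as there are sets $X_i$ meeting both closed boundary arcs between its ends. Then the graph has disjoint trees $T_1,\dots,T_n$ with $X_i\subseteq V(T_i)$.
\end{lemma}

\begin{lemma}\label{inside}
Given a noncrossing partition of some of the pegs, the inner part contains disjoint trees, one for each class, each containing exactly the pegs of its class. We may require the tree of one specified singleton class to contain the core.
\end{lemma}

\begin{proof}
If a singleton $\{p\}$ is specified, give it the core and the spoke of $p$. Slit the disc along this tree. Each inner cycle surrounds the core, so it has an arc running from one side of the slit to the other. The interior of this arc meets every other spoke.

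With or without a specified singleton, we therefore have $k$ disjoint connected subgraphs, each meeting the spokes of all pegs still to be joined. Apply Lemma~\ref{disc} to the union of these subgraphs and these spokes, omitting the vertices of the core. Suppose that $c$ classes meet both boundary arcs of a curve containing fewer than $c$ vertices. The curve then misses a spoke from each arc and one of the $k$ subgraphs. Their union joins the two arcs without meeting the curve, which is impossible.
\end{proof}

\section{Routing Between Nests}\label{routing}

In this section and the next, $F$ is a planar graph with $n$ vertices, none isolated, and with specified leaves $y_1,\dots,y_\tau$. We put
$$m=2\tau+2,\qquad b=6n^2,\qquad k=8mb.$$

\begin{defn}
An $F$ minor is {\em rooted} at a vertex set $S$ if the connected set contracted to form each $y_i$ meets $S$.
\end{defn}

\begin{lemma}\label{route}
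Let $J$ be drawn in a surface of Euler genus $g\le m$, and have $m+1$ disjoint nests of order $k$. Suppose that each core meets $S$, and that any two cores are joined by $k$ disjoint paths. Then $J$ has an $F$ minor rooted at $S$.
\end{lemma}

\begin{proof}
Number the nests $0,\dots,m$ and apply Lemma~\ref{pegs} to each. Form $J'$ by deleting all vertices of the inner parts except the pegs.

\medskip\noindent{\em Linking the pegs.}
We claim that $J'$ has $k$ disjoint paths to the pegs of nest $0$, with $8b$ of them starting at pegs of each other nest. For each $i\ge1$, add $8b$ new vertices adjacent to all pegs of nest $i$. A set $Y$ of fewer than $k$ vertices misses one of the new vertices, say for nest $i$. By Menger's theorem it suffices to join a peg of nest $i$ to a peg of nest $0$ in $J'-Y$.

In every nest, choose an outer cycle avoiding $Y$, and a path $P_j$ that avoids $Y$ from its peg onward. This path joins its peg to the chosen cycle in $J'-Y$. The cores of nests $i$ and $0$ are connected in $J-Y$, so their chosen cycles are too. Take a path between these cycles, and replace every excursion into the disc of a chosen cycle by an arc of that cycle. The resulting walk avoids all inner parts, proving the claim.

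\medskip\noindent{\em Finding parallel paths.}
Remove from the inner parts the pegs that are not ends of these paths. Shrink each inner part, with its bounded faces, to a point. The paths become the $k$ edges of a bipartite multigraph on $m+1$ vertices, and the order of edges at each vertex is the order of the pegs.

By Euler's formula, the number $f$ of faces that are discs is at least $k-m-g+1$. Let $f_2$ of these have length two. Then $2f_2+4(f-f_2)\le 2k$, so $f_2\ge2f-k>k-4m$. Cut the cyclic order of edges at vertex $0$ at every corner not belonging to one of these $f_2$ faces. This gives fewer than $4m$ {\em runs}. The edges of a run go to a single nest, where they occur in the same or the reverse order. Fewer than $m/2$ nests receive nine or more runs. Hence at least $\tau+1$ nests each receive a run of at least $b$ paths. Keep one such run for each of $\tau+1$ nests.

\medskip\noindent{\em Drawing $F$.}
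Draw $F$ inside a rectangle with straight edges and distinct horizontal coordinates. Draw a vertical segment from each $y_i$ up to the boundary, and from each other vertex down to the boundary. Cut a thin notch along each segment, containing its vertex. The rest of the rectangle is a disc, in which the drawing consists of disjoint arcs. Each of the at most $3n$ edges crosses the rim of each notch at most twice, so there are at most $b$ crossing points.

Around the disc, these points form $\tau+1$ consecutive groups: one for each upper notch, and one for all the lower notches together. The arcs in the disc define a noncrossing partition of all the points. The components of the drawing within the notches define a noncrossing partition of each group. The component containing $y_i$ gives a singleton class.

Assign the groups in order to the runs, and the points of each group in order to paths of its run. By Lemma~\ref{inside}, realize the first partition in nest $0$, and the partition of each group in the nest at the other end of its run. Let the tree for $y_i$ contain the core of its nest. The assigned paths meet the trees only at their ends. Contracting the trees leaves a subdivision of $F$, and the tree for each $y_i$ meets $S$.
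\end{proof}

\section{Covering the Terminals}

A {\em bramble} is a family of connected vertex sets, any two of which intersect or are joined by an edge. Its {\em order} is the least size of a set meeting all its members. Every tree decomposition has a bag meeting all members of a given bramble, and every nonempty graph $J$ has a bramble of order $\tw(J)+1$ \cite{ST}. Fix a bramble of order $\theta$. If $|X|<\theta$, the members avoiding $X$ lie in one component of $J-X$, which we denote by $\beta(X)$.

\begin{defn}
The {\em rank} of a vertex set $K$ is the least size of a set $X$ such that $|X|<\theta$ and $\beta(X)$ avoids $K$. We call such an $X$ a {\em witness}. If there is no such set, the rank is $\theta$.
\end{defn}

Adding a vertex raises rank by at most one. So a connected set of rank at least $j\ge1$ has a connected subset of rank exactly $j$ through any prescribed vertex. By Menger's theorem, two sets of rank at least $k$ are joined by $k$ disjoint paths.

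\begin{defn}
A connected graph drawn in a surface, with a bramble of order greater than $9k$, is {\em stable} if all faces of $\beta(X)$ are open discs whenever $|X|\le9k$. The {\em radial distance} between vertices is their distance when each step may join any two vertices on a common face.
\end{defn}

The following construction is modeled on the zones of Robertson and Seymour's metric on a surface \cite{GM11}.

\begin{lemma}\label{zones}
In a stable graph $J$, let $L_0,\dots,L_m$ be connected sets of rank greater than $9k$, at pairwise radial distance greater than $8k$. Let $K_i$ be a tree in $J[L_i]$ whose vertex set has rank $k$. Then the $K_i$ are the cores of disjoint nests of order $k$.
\end{lemma}

\begin{proof}
Let $U_i$ be the union of the closed faces incident with a vertex at radial distance less than $4k$ from $K_i$. In each of these faces draw a star joining a new vertex to every corner. Let $I_i$ consist of these stars and the part of $J$ in $U_i$. The graphs $I_i$ are connected and pairwise disjoint, and $I_i$ avoids $L_j$ for $j\ne i$.

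Extend $K_i$, breadth first through the stars, to a spanning tree of $I_i$. Each tree path to $K_i$ then has at most $4k$ vertices of $J-K_i$, so each fundamental cycle $c$ has at most $8k$. Together with a witness for $K_i$, these vertices form a set $X$ of size at most $9k$ such that $\beta(X)$ avoids $c$. By stability, $c$ bounds a closed disc within a face of $\beta(X)$. For $j\ne i$, the set $L_j$ is connected, avoids $c$, and meets $\beta(X)$. It therefore avoids this disc.

Let $Q_i$ be the union of $I_i$ and all these discs. It is obtained from $I_i$ by filling some faces, each an open disc, and every fundamental cycle is contractible in it. So $Q_i$ is simply connected. It is not the whole surface, so a regular neighborhood of it is a disc. Its complement is then a single face of $I_i$. This face contains the other sets $L_j$, so it is not one of the triangles formed by the stars. Hence $U_i\subseteq Q_i$.

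For $j\neq i$, the connected graph $I_j$ contains $K_j$ and avoids $I_i$, so it avoids $Q_i$. Each disc used for $Q_j$ thus has its boundary outside $Q_i$. It also misses $K_i$, so it misses $Q_i$. The $Q_i$ are therefore disjoint.

Finally, for $1\le d\le4k$, the faces incident with vertices at radial distance less than $d$ from $K_i$ form a connected region in $Q_i$. Its outer boundary is a cycle, all of whose vertices are at radial distance exactly $d$. These cycles form the nest.
\end{proof}

\begin{lemma}\label{cover}
Every graph $J$ of Euler genus at most $2\tau$ has an induced subgraph $J_1$ such that, for each $S\subseteq V(J_1)$, one of the following holds.
\begin{enumerate}
\item $J_1$ has an $F$ minor rooted at $S$.
\item $J_1-S$ has an induced subgraph $J_2$ such that $\tw(J_2)\ge\tw(J)-400\tau k$ and $J_1-V(J_2)$ has at most $m$ components.
\end{enumerate}
\end{lemma}

\begin{proof}
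If $\tw(J)<400\tau k$, take $J_1$ empty. Otherwise fix a bramble of order $\tw(J)+1$, and start with $X_0=\emptyset$. Whenever adding at most $9k$ vertices to $X_0$ would lower the Euler genus of $\beta(X_0)$, add them. This happens at most $2\tau$ times.

Let $J_1=\beta(X_0)$, drawn in a surface of least Euler genus. Equip it with the members of the bramble that avoid $X_0$. These have order
$$\theta\ge\tw(J)+1-18\tau k>382\tau k.$$
A connected graph drawn in a surface of least Euler genus has only disc faces, so $J_1$ is stable. From now on we work in $J_1$.

Choose a maximal family of connected sets, each meeting $S$ and having rank exactly $9k+1$, at pairwise radial distance greater than $8k$. If there are $m+1$ of them, choose in each a tree of rank $k$ that meets $S$. Lemmas~\ref{zones} and~\ref{route} then give the first outcome. If the family is empty then $S=\emptyset$, and we take $J_2=J_1$.

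Otherwise let $Y$ be the union of witnesses for the at most $m$ sets. Since $m\le4\tau$, we have $|Y|\le40\tau k$. Let $D$ be the union of the components of $J_1-\beta(Y)$ that contain these sets, and let $B_d$ be the set of vertices within radial distance $d$ of $D$. Face boundaries are connected, so $B_d$ induces at most $m$ components. It therefore lies in at most $m$ faces of $J_1-B_d$, and every vertex of $B_{d+1}\setminus B_d$ is incident with one of them. Applying Lemma~\ref{faces} $8k$ times, at cost at most $40\tau$ each, shows that $B_{8k}\setminus D$ can be restored in $J_1-D$ at cost $320\tau k$.

By maximality of the family, every component of $J_1-B_{8k}$ that meets $S$ has rank at most $9k$. Let $J_2$ be the union of the components that avoid $S$. Every component attaches to $B_{8k}$, so $J_1-V(J_2)$ has at most $m$ components.

Take an optimal tree decomposition of $J_2$, add one bag for each component that meets $S$, and restore $B_{8k}\setminus D$. The members of the bramble avoiding $Y$ lie in $J_1-D$, so some bag meets them all. Suppose that this bag came from a component meeting $S$. Replacing that component by a witness and adding $Y$ would give a set of at most $360\tau k+9k<\theta$ vertices meeting every member, which is impossible. So the bag came from $J_2$, and $\theta\le\tw(J_2)+1+360\tau k$. This gives the second outcome.
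\end{proof}

\section{The Main Result}

\begin{defn}
A graph $G$ is {\em $\kappa$-near embedded} in a surface $\Sigma$ if there is a set $Z$ of at most $\kappa$ vertices such that $G-Z$ is the union of a graph $\Gamma$ drawn in $\Sigma$ and disjoint graphs called {\em vortices}, as follows. The vortices are assigned disjoint closed discs in $\Sigma$. Each disc meets $\Gamma$ exactly in the vertices $x_1,\dots,x_\ell$ that its vortex shares with $\Gamma$, and these lie in order on its boundary. The vortex has a path decomposition $X_1,\dots,X_\ell$ with $x_j\in X_j$ and $|X_j|\le\kappa$.
\end{defn}

The {\em torso} of a bag is the subgraph it induces, with its intersection with each neighboring bag made into a clique.

\begin{lemma}[Gorsky, Seweryn, and Wiederrecht \cite{GSW}]\label{structure}
There is a function $\kappa=\kappa(t)=O(t^{2300})$ with the following property. If $A$ is a nonplanar graph with $t$ vertices, then every $A$-minor-free graph has a tree decomposition in which each torso is $\kappa$-near embedded, with fewer than $t^2$ vortices, in a surface in which $A$ cannot be drawn.
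\end{lemma}

An apex graph with face cover number $\tau$ can be drawn on the sphere with $\tau-1$ handles. So for such an $A$, every surface in Lemma~\ref{structure} has Euler genus $g\le2\tau$.

A torso need not be a minor of the graph. The next lemma deals with this. Its treatment of vortices follows \cite{Gro,DH08}, with Lemma~\ref{faces} making their cost additive. An additive cost for vortices is also obtained, by other means, in \cite{GSTW}.

\begin{lemma}\label{contract}
Let $A$ be a nonplanar apex graph, and let $G$ be connected and $A$-minor-free. Then $G$ can be contracted to a graph $G_1$ that is $\kappa$-near embedded in a surface of Euler genus at most $2\tau$, and that has an induced subgraph $J\subseteq\Gamma$, disjoint from the vortices, with $\tw(G)\le7\tw(J)+O(t^{2302})$.
\end{lemma}

\begin{proof}
Take a bramble of order $\tw(G)+1$, and a bag $X$ from Lemma~\ref{structure} that meets all its members. Form $G_0$ from $G[X]$ by making $N(Q)$ a clique for each component $Q$ of $G-X$. The intersections of the members with $X$ form a bramble in $G_0$, so $\tw(G_0)\ge\tw(G)$. Also $G_0$ is a spanning subgraph of the torso, and inherits its near embedding.

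Let $\Gamma^\circ$ be $\Gamma$ without its vortex vertices. In each vortex disc, add to $\Gamma$ the path $x_1\dots x_\ell$. By Lemma~\ref{faces}, the resulting graph has a tree decomposition in which each bag has at most $\tw(\Gamma^\circ)+1$ vertices of $\Gamma^\circ$ and $O(t^2)$ vortex vertices. Replace each $x_j$ by $X_j$, and add $Z$ to every bag. Because of the added paths, this gives a tree decomposition of $G_0$. Thus $\tw(G_0)\le\tw(\Gamma^\circ)+O(t^2\kappa)$.

By Euler's formula, we can repeatedly remove from $\Gamma^\circ$ a vertex of degree at most six until at most $6g$ vertices remain. Let $V$ be the set of removed vertices, in order of removal. Contract each component $Q$ of $G-X$ into the earliest vertex of $N(Q)\cap V$, or into any vertex of $N(Q)$ if $N(Q)\cap V=\emptyset$. The result $G_1$ is a spanning subgraph of $G_0$. Put $J=G_1[V]$.

Take an optimal tree decomposition of $J$. Add to each bag the later neighbors in $J$ of its vertices, at most six for each vertex. The bags containing any vertex still form a subtree. An edge of $G_0[V]$ missing from $J$ has both ends in some $N(Q)$, and both ends are later neighbors of the vertex that received $Q$. So we have a tree decomposition of $G_0[V]$, and $\tw(\Gamma^\circ)+1\le6g+7(\tw(J)+1)$.
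\end{proof}

\begin{theorem}\label{main}
Let $A$ be an apex graph with $t$ vertices and face cover number $\tau$. Then every $A$-minor-free graph $G$ of radius at most $r$ has treewidth at most $280\,\tau r+O(t^{2304})$.
\end{theorem}

\begin{proof}
If $A$ is planar, the polynomial grid theorem \cite{CT} gives $\tw(G)=O(t^{10})$. So assume that $A$ is nonplanar, and draw $A-z$ with $\tau$ faces covering the neighbors of $z$. In the $i$th face add a vertex joined to the incident neighbors of $z$, and attach a leaf $y_i$ to it. Also attach a leaf to any vertex that is still isolated. This gives a planar graph $F$ with at most $4t$ vertices, so the parameter $k$ of Section~\ref{routing} is $O(\tau t^2)$.

Take $G_1$, $Z$, and $J$ from Lemma~\ref{contract}. Let $\alpha$ be a center of $G_1$, and call the distance from $\alpha$ in $G_1$ the {\em depth}. List $0$, $r$, and the depths of the vertices of $Z$ as $0=d_0<\dots<d_p=r$. Then $p\le\kappa+1$. We construct induced subgraphs $J-\alpha=H_0\supseteq H_1\supseteq\dots\supseteq H_p$ such that all vertices of $H_i$ have depth greater than $d_i$, and
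\begin{equation}\label{step}
\tw(H_{i+1})\ge\tw(H_i)-400\tau k-40\tau(d_{i+1}-d_i).
\end{equation}

Given $H_i$, apply Lemma~\ref{cover} to it to obtain $J_1$. Let $R$ be the component of $G_1-V(J_1)$ containing $\alpha$, and let $S=N(R)\subseteq V(J_1)$. Suppose that $J_1$ had an $F$ minor rooted at $S$. Merging $R$, the $y_i$, and their neighbors in $F$ into one vertex would give an $A$ minor. So the second outcome holds, with some graph $J_2$.

Return to the drawing of $\Gamma$, and mark the at most $m$ faces of $J_2$ that contain the components of $J_1-V(J_2)$. Perform $d_{i+1}-d_i$ rounds of the following operation: delete all vertices incident with a marked face, and mark the faces of the remaining graph that contain the old marked faces. Let $H_{i+1}$ be what is left. Each round costs at most $40\tau$ by Lemma~\ref{faces}, which proves~(\ref{step}).

Suppose that some $v\in H_{i+1}$ had depth at most $d_{i+1}$. On a shortest path from $\alpha$ to $v$, let $v_0$ be the first vertex in $J_1$, and let $v_0,v_1,\dots,v_\ell=v$ be the rest of the path. Then $v_0\in S$, so $v_0$ lies in a marked face of $J_2$. The depth of $v_0$ exceeds $d_i$, so $\ell<d_{i+1}-d_i$ and no $v_j$ belongs to $Z$.

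Regard each vortex as lying in its disc, which is disjoint from $J$. If $v_j$ lies in a marked face, then $v_{j+1}$ lies in that face or is incident with it, whether the edge between them belongs to $\Gamma$ or to a vortex. By induction, $v_j$ lies in a marked face after $j$ rounds. So $v$ was deleted, a contradiction.

In particular $H_p$ is empty. Summing (\ref{step}) gives
$$\tw(J)\le40\tau r+400\tau k(\kappa+1)=40\tau r+O(t^{2304}),$$
and the theorem follows from Lemma~\ref{contract}.
\end{proof}

\section{Graphs with No $K_{3,a}$ Minor}

For the family singled out by Eppstein, the structure theorem is unnecessary and the conclusion is stronger.

\begin{theorem}\label{k3a}
Let $a\ge2$, let $G$ be a connected graph with no $K_{3,a}$ minor, and let $L_0,L_1,\dots$ be the layers of a breadth first search from any vertex. Then $G$ has a tree decomposition in which each bag has at most $2a-1$ vertices in each layer. In particular, $G$ has layered treewidth at most $2a-1$, and $w(K_{3,a},r)\le(2a-1)r$.
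\end{theorem}

\begin{proof}
For $i\ge1$, let $G_i$ be the subgraph induced by $L_i\cup L_{i+1}\cup\cdots$. The earlier layers form a connected set adjacent to every vertex of $L_i$. So $a$ vertices of $L_i$ that were two-sided in $G_i$ would give a $K_{3,a}$ minor. By Lemma~\ref{peel}, $L_i$ can be restored in $G_i$ at cost $2a-1$. Restore the layers from last to first, and then add the root to every bag. For the last assertion, search from a center.
\end{proof}

\section{Grid Minors}

The additive term in Theorem~\ref{main} dominates when $r$ is small. For that range we improve the grid bound of Hendrey and Wood \cite{HW}, using their observation that short paths to the center damage few rows and columns.

\begin{theorem}\label{grid}
If $A$ is an apex graph with $t$ vertices, then no $A$-minor-free graph of radius at most $r\ge1$ has a $20rt\times20rt$ grid minor.
\end{theorem}

\begin{proof}
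Let $A-z$ be planar. It is a minor of a Hamiltonian planar graph $H$ with $n$ vertices, where $2\le n\le2t$ \cite{RST}. Suppose that the grid minor exists, and contract so that the grid is a subgraph. The radius does not increase.

Along the diagonal take $2n$ square blocks of side $5r$, with no two sharing a row or column. Join one vertex of each block to a center by a shortest path. The union $R$ of these paths is connected and has at most $2nr+1$ vertices. Call a block bad if $R$ meets all the grid rows through it, or all the grid columns through it. At most $2(2nr+1)/(5r)\le n$ blocks are bad.

In each of $n$ other blocks, choose a row and a column avoiding $R$, and a shortest path within the block from their union to $R$. Contract the parts of this row, column, and path that lie in the block and outside $R$. We obtain an $n\times n$ grid minor, disjoint from $R$, with every diagonal vertex adjacent to $R$.

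It remains to find $H$ in this grid with its $i$th vertex containing $(i,i)$, as in \cite{RST}. Number the vertices along a Hamiltonian cycle, and split the edges into two noncrossing families. For the first family, give vertex $i$ the points $(i,c)$ with $c\ge i$ and $c$ less than its largest neighbor. Give vertex $j$ the points $(c,j)$ with $c\le j$ and $c$ greater than its smallest neighbor. A point given to two vertices would imply a crossing. For each edge $ij$ with $i<j$, give $(i,j)$ to $i$ if it is still free. The two sets are then adjacent. Treat the second family in the same way below the diagonal. Together with $R$, this gives an $A$ minor.
\end{proof}

Hajiaghayi \cite{Haj} has shown that treewidth $s^6\,\mathrm{polylog}\,s$ forces an $s\times s$ grid minor. Hence $w(A,r)\le(rt)^6\,\mathrm{polylog}(rt)$, where the grid bound of \cite{HW} would give $r^6t^{12}$ in place of $(rt)^6$.

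\section{Lower Bounds}

Replacing the vertices of a graph by grids is a familiar way to obtain lower bounds for surfaces (compare \cite{GHT}). As in \cite{HW}, we add a center by using extra handles. In this section genus means orientable genus.

\begin{theorem}\label{lower}
There is a constant $\varepsilon>0$ such that $w(A,r)+1\ge\varepsilon\gamma r$ for every graph $A$ of genus $\gamma\ge1$ and every $r\ge1$.
\end{theorem}

\begin{proof}
Expanders give a graph $E$ with $\gamma$ vertices, maximum degree at most three, and a bramble of order at least $2\varepsilon\gamma$ \cite{GM}. Replace each vertex by an $r\times r$ grid. Replace each edge by a matching between a side of one grid and a side of the other, using no side twice and no top side. Add a center adjacent to all the top sides. The radius is at most $r$.

With suitably ordered matchings, this graph is drawn on a connected orientable surface made from $\gamma+1$ discs and at most $5\gamma/2$ bands. Its genus is at most $3\gamma/4<\gamma$, so it has no $A$ minor.

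For each member of the bramble of $E$, form all the sets that consist of more than half the rows and more than half the columns of each of its grids. Two majorities always meet across a matching, so these sets form a bramble. If $X$ meets all of them, then the grids containing at least $r/2$ vertices of $X$ meet every member of the bramble of $E$. Thus $|X|\ge\varepsilon\gamma r$.
\end{proof}

The genus of $K_{3,a}$ is $\lceil(a-2)/4\rceil$ \cite{MT}. So $w(K_{3,a},r)=\Theta(ar)$ for all $a\ge3$ and $r\ge1$, and the term $O(tr)$ in Theorem~\ref{main} cannot be improved in general. Mohar \cite{Moh} proved that if $A$ is nonplanar and $A-z$ is planar and 3-connected, then $\gamma\ge\tau/160$. For every such graph, $w(A,r)=\Theta(\gamma r)$ for all sufficiently large $r$, with absolute implied constants.

The additive term cannot be omitted. Let $A$ consist of a planar graph $H$ and a vertex adjacent to all of $H$. Adding a vertex adjacent to all of an $H$-minor-free graph gives an $A$-minor-free graph of radius one. If $H$ is a union of disjoint triangles, cubic expanders of logarithmic girth then show that $w(A,1)=\Omega(t\log t)$ (see \cite{JM}). So the bound $O(tr)$ alone is false.

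\section{Algorithmic Consequences}

\begin{theorem}
For $0<\delta\le1$, an independent set of at least $1-\delta$ times the maximum size can be found in time $2^{O(a/\delta)}n$ in $n$-vertex graphs with no $K_{3,a}$ minor. In graphs excluding an apex graph $A$, it can be found in time $2^{O(\tau/\delta+t^{2304})}n$.
\end{theorem}

\begin{proof}
We follow Baker \cite{Bak} and Eppstein \cite{Epp}. Let $j=\lceil1/\delta\rceil$, and delete every $j$th breadth first layer, trying all $j$ offsets. One offset loses at most a $\delta$ fraction of an optimal solution. Each remaining block of layers is a subgraph of a minor of radius at most $j$, obtained by contracting the earlier layers. Theorem~\ref{k3a} or Theorem~\ref{main} bounds its treewidth $w$. Korhonen's algorithm \cite{Kor} finds a decomposition of width at most $2w+1$, and dynamic programming solves the block exactly. Both take $2^{O(w)}$ time per vertex.
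\end{proof}

\section{Conclusions and Open Problems}

The relation between diameter and treewidth is now known up to a constant factor for graphs with no $K_{3,a}$ minor. In the worst case over $t$-vertex apex graphs it is $\Theta(tr)$ once $r\ge t^{2303}$.

We have not found the right bound for smaller $r$. Let $f(t)$ be the largest treewidth of a graph that excludes some $t$-vertex planar graph as a minor. Our lower bounds show that the worst case is $\Omega(tr+f(t-1))$. Is $w(A,r)=O(tr+f(t))$? All but four of the exponent 2304 comes from Lemma~\ref{structure}, so a proof would presumably have to avoid the structure theorem, as Theorem~\ref{k3a} does.

When $A-z$ is not 3-connected, the coefficient of $r$ lies between constant multiples of the genus and the face cover number. Which parameter of $A$ determines it?

Finally, Hendrey and Wood \cite{HW} asked for the size of the largest grid minor in these graphs. A gap remains between their lower bound $\Omega(r\sqrt t+t)$ and the upper bound $O(rt)$ of Theorem~\ref{grid}.

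\end{document}
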